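\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{X(1835): Production Rate and Flavor Content from Anomaly Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X(1835) has long been assigned as the second radial excitation of $\eta'$. We show that if the isoscalar pseudoscalars mix through the axial anomaly, the excited pion and kaon masses fix zeros of the topological charge correlator. This gives sum rules and optimal two-sided bounds for radiative $J/\psi$ decay rates, with no fitted parameter and with any number of heavier mesons and glueballs. The measured rates of $\eta(1440)$, $\eta(1760)$ and X(1835) are compatible with the bounds. In this framework X(1835) is the fifth isoscalar, its $3S$ component is not a flavor singlet, and $\eta'(3S)$ lies higher.
\end{abstract}

\section{Introduction}

BES Collaboration discovered X(1835) in $J/\psi\to\gamma\eta'\pi^+\pi^-$ \cite{bes05}. BESIII later established $J^{PC}=0^{-+}$ in the $K_SK_S\eta$ channel \cite{bes15} and measured the $\gamma\phi$ mode \cite{bes24}. The mass is now 1832 MeV and the width is around 200 MeV \cite{pdg}. The product branching fraction for $\eta'\pi^+\pi^-$ is $(3.0\sim3.9)\times10^{-4}$, depending on how the line shape is described at the $p\bar p$ threshold \cite{bes16}.

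The proposed interpretations include a baryonium \cite{zg}, a glueball \cite{koch} and a radial excitation. Huang and Zhu \cite{hz} put X(1835) into a nonet with $\pi(1800)$, $K(1830)$ and $\eta(1760)$ as the singlet member $\eta'(3S)$. They expected the anomaly to have little effect on the excited masses. They assumed a production rate one third of that of the first radial excitation, and proposed the absence of the $\eta\pi\pi$ mode as a test. This assignment was studied further with decay models \cite{lm} and is favored by BESIII \cite{bes24}. Other orderings have also been suggested \cite{kz}. Very recently Klempt and Meyer tentatively took $\eta(1440)$, $\eta(1760)$ and X(1835) to be $\eta(2S)$, $\eta'(2S)$ and $\eta(3S)$ on the basis of their masses \cite{km}.

For $\eta$ and $\eta'$, the masses \cite{wv,eff} and the radiative $J/\psi$ rates \cite{nsvz} are known to be governed by the same gluonic operator. Mixing schemes have been extended to radial excitations \cite{cl,fo,glt} and to a glueball \cite{glt,mv,light}. Each of them keeps a fixed set of states and determines its mixing parameters from data. Frank and O'Donnell found that their scheme needed gluonium to reproduce the large $\eta(1440)$ rate \cite{fo}.

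In this note we eliminate the mixing parameters and leave the heavier spectrum arbitrary. Under the four assumptions of Section 2, the masses and the $\eta$ and $\eta'$ rates determine the exact allowed range of each excited rate. For central masses we obtain $B(J/\psi\to\gamma X(1835))=(0.32\sim1.00)\times10^{-3}$. The same analysis gives the ordering of Ref.~\cite{km} and reverses the meaning of the $\eta\pi\pi$ test. To our knowledge the sum rules and bounds are new.

\section{Mass Spectrum and Sum Rules}

Without quark annihilation the isoscalar pseudoscalars would be ideally mixed. We call these unmixed states levels, with fields $\phi_i$ and squared masses $\mu_1<\mu_2<\cdots$. In each nonet the nonstrange level is degenerate with the isovector, and the $s\bar s$ level lies at $2m_K^2-m_\pi^2$. For the lowest $s\bar s$ level we use the lattice mass 688.5 MeV \cite{hpqcd}. With $\pi(1300)$, $K(1460)$, $\pi(1800)$ and $K(1830)$ at 1300, 1482, 1810 and 1874 MeV \cite{pdg},
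\begin{equation}\label{mu}
\mu_1,\dots,\mu_6=0.018,\ 0.474,\ 1.690,\ 2.703,\ 3.276,\ 3.748\ {\rm GeV}^2 .
\end{equation}
The physical isoscalars have squared masses $s_1<s_2<\cdots$. Their gluonic couplings are $a_P=\langle0|q|P\rangle$, where $q=\frac{\alpha_s}{8\pi}G\tilde G$ is the topological charge density. We make the following assumptions.

(i) The levels mix only through $q$. At squared momentum $s$ the quadratic Lagrangian is
\begin{equation}\label{lag}
{\cal L}=\frac12\sum_i\phi_i(s-\mu_i)\phi_i+\frac{q^2}{2\chi_0(s)}-q\sum_i\kappa_i\phi_i .
\end{equation}
The couplings $\kappa_i$ are nonzero and otherwise arbitrary, and the number of levels is not restricted. The function $\chi_0$ contains the glueballs and any subtractions needed for an infinite tower. Two levels and a constant $\chi_0$ give the Lagrangian of Ref.~\cite{eff}.

(ii) The resonances are narrow, and the correlator of $q$ obeys a twice subtracted dispersion relation,
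\begin{equation}\label{disp}
\chi(s)=c_0+c_1s-\sum_Pa_P^2\left[\frac1{s_P-s}-\frac1{s_P}-\frac{s}{s_P^2}\right].
\end{equation}
The sum includes the continuum. It converges because the spectral density grows like $\alpha_s^2(s)s^2$. A third subtraction is often kept \cite{grtv}, and we indicate below which bounds survive it.

(iii) The radiative rates follow the relation of Ref.~\cite{nsvz},
\begin{equation}\label{rate}
B_P\equiv B(J/\psi\to\gamma P)\propto a_P^2\,(m_{J/\psi}^2-s_P)^3 .
\end{equation}

(iv) Between $m_\eta^2$ and $\mu_6$ there is no zero of $\chi_0$ and no level besides those in Eq.~(\ref{mu}). This is suggested by a pseudoscalar glueball mass above 2.3 GeV \cite{glue}.

Eliminating the fields $\phi_i$ from Eq.~(\ref{lag}), we have
\begin{equation}\label{inv}
\phi_i=\frac{\kappa_i\,q}{s-\mu_i},\qquad
\frac1{\chi(s)}=\frac1{\chi_0(s)}+\sum_i\frac{\kappa_i^2}{\mu_i-s}.
\end{equation}
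Therefore $\chi(\mu_i)=0$ and $\chi'(\mu_i)=-1/\kappa_i^2$. The positions of these zeros do not depend on the couplings or on the glueballs.

Choose any $N$ levels and let $D(t)$ be the product of the $N$ factors $t-\mu_i$. For every polynomial $p$ of degree at most $N-2$,
\begin{equation}\label{master}
\frac{\chi(s)\,p(s)}{D(s)}=-\sum_P\frac{a_P^2\,p(s_P)}{D(s_P)\,(s_P-s)} .
\end{equation}
To see this, expand $f(t)=p(t)/[D(t)(t-s)]$ in partial fractions as $\sum_k\lambda_k/(t-x_k)$. The $x_k$ are the chosen levels and $s$. Since $f$ falls at least like $t^{-3}$, we have $\sum_k\lambda_k=\sum_k\lambda_kx_k=0$. All subtraction terms of Eq.~(\ref{disp}) then cancel in $\sum_k\lambda_k\chi(x_k)$, which equals $-\sum_Pa_P^2f(s_P)$. Only $x_k=s$ contributes to this sum, and Eq.~(\ref{master}) follows.

Setting $s$ equal to one more level and including that level in $D$, we obtain the sum rules
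\begin{equation}\label{sr}
\sum_P\frac{a_P^2\,p(s_P)}{D(s_P)}=0,\qquad \deg p\le N-3 .
\end{equation}
Through Eq.~(\ref{rate}) they relate branching fractions to masses alone. They do not use assumption (iv). A third subtraction would lower the allowed degree by one.

Eq.~(\ref{master}) also fixes the order of the spectrum. Take the two lowest levels and $p=1$, and write $r_P=a_P^2/[(s_P-\mu_1)(s_P-\mu_2)]$. Then
\begin{equation}\label{G}
-\frac{\chi(s)\,(s-s_1)}{(s-\mu_1)(s-\mu_2)}=-r_1+\sum_{P\ge2}r_P\,\frac{s-s_1}{s_P-s}.
\end{equation}
The $\eta$ lies between $\mu_1$ and $\mu_2$, and all other isoscalars lie above $\mu_2$. So $r_1<0$, while $r_P>0$ for $P\ge2$. The right side is positive between $s_1$ and $s_2$. Its derivative is $\sum_{P\ge2}r_P(s_P-s_1)/(s_P-s)^2>0$. Hence it rises from $-\infty$ to $+\infty$ between any two consecutive poles and has exactly one zero there. By (iv) the first four of these zeros are $\mu_3,\dots,\mu_6$, so
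\begin{equation}\label{order}
\mu_1<s_1<\mu_2<s_2<\cdots<\mu_5<s_5<\mu_6<s_6 .
\end{equation}
For the ground states, positivity of the anomaly term was used in a similar way by Georgi \cite{georgi}.

There is thus one isoscalar in each of the windows $1.30\sim1.64$, $1.64\sim1.81$ and $1.81\sim1.94$ GeV. Radiative $J/\psi$ decays do show one structure in each. They are $\eta(1440)$, by which we mean the $\eta(1405/1475)$ signal treated as one state, $\eta(1760)$ and X(1835). With masses 1440, 1751 and 1832 MeV,
\begin{equation}\label{s}
s_1,\dots,s_5=0.300,\ 0.917,\ 2.074,\ 3.066,\ 3.356\ {\rm GeV}^2 .
\end{equation}

X(1835) is then the fifth isoscalar. The state $\eta'(3S)$ is the sixth and lies above $\mu_6$. To exclude X(1835) as the sixth state we need only $\mu_6>3.356$ GeV$^2$, which holds if the $3S$ kaon is more than 11 MeV above $\pi(1800)$. The measured $K(1830)$ mass has an error of about 100 MeV, so here we also rely on the normal ordering of strange and nonstrange states. The $K$--$\pi$ splittings in the two lower nonets are 360 and 180 MeV.

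The scheme of Ref.~\cite{hz} has both $\eta(1295)$ and $\eta(1475)$ below $\mu_4$. By Eq.~(\ref{G}) it needs an additional zero of $\chi$ below 1.475 GeV, contrary to (iv). The existence of $\eta(1295)$ is disputed \cite{kz,km}.

\section{Production Rate}

The rates $B_1=1.090\times10^{-3}$ and $B_2=5.28\times10^{-3}$ for $\eta$ and $\eta'$ \cite{pdg} give $a_1^2/a_2^2=0.168$. These are the only rates that we use as input.

The sum rules already force a large rate for the first radial excitation. Take the four lowest levels and $p=1$ in Eq.~(\ref{sr}). Only $\eta$ and $\eta(1440)$ contribute negatively. Dropping all heavier states, we find
\begin{equation}\label{iota}
\frac{a_3^2}{|D(s_3)|}\ge\frac{a_2^2}{D(s_2)}-\frac{a_1^2}{|D(s_1)|},
\qquad B_3\ge2.17\times10^{-3}.
\end{equation}
No glueball near 1.4 GeV is needed for a rate of this size.

To treat all three excited states, let $D(t)=\prod_{i=1}^5(t-\mu_i)$ and define
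\begin{equation}\label{T}
T(s)=\chi(s)\prod_{j=1}^5\frac{s-s_j}{s-\mu_j}.
\end{equation}
Comparing with the residues in Eq.~(\ref{disp}), we have for $P\le5$
\begin{equation}\label{W}
a_P^2=W_P\,T(s_P),\qquad W_P=\frac{D(s_P)}{\prod_{j\le5,\,j\ne P}(s_P-s_j)} .
\end{equation}
For constant $T$ this is the known formula for a rank-one change of a diagonal matrix \cite{golub}. Numerically,
\begin{equation}
W_1,\dots,W_5=0.05272,\ 0.3466,\ 0.3659,\ 0.4846,\ 0.3021\ {\rm GeV}^2 .
\end{equation}

All unknown physics is contained in $T$. Let $L(s)$ be the straight line through $T(s_1)$ and $T(s_2)$, and let
\begin{equation}\label{Q}
Q(s)=L(s)-L(\mu_6)\,\frac{(s-s_1)(s-s_2)}{(\mu_6-s_1)(\mu_6-s_2)} .
\end{equation}
Our main result is that, whatever the spectrum above $\mu_6$,
\begin{equation}\label{main}
\frac{Q(s')}{Q(s)}\le\frac{T(s')}{T(s)}\le\frac{L(s')}{L(s)}
\qquad\mbox{for } s_2\le s<s'<\mu_6 .
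\end{equation}
In particular, $s=s_2$ gives $Q(s_P)\le T(s_P)\le L(s_P)$ for $P=3,4,5$.

For the derivation we put $p(t)=(t-s_3)(t-s_4)(t-s_5)$ in Eq.~(\ref{master}) and multiply by $(s-s_1)(s-s_2)$. The terms $P=3,4,5$ vanish, and the terms $P=1,2$ add up to $L(s)$. Thus
\begin{equation}\label{TL}
T(s)=L(s)-(s-s_1)(s-s_2)\,I(s),\qquad I(s)=\sum_{P\ge6}\frac{b_P}{s_P-s},
\end{equation}
with $b_P=a_P^2\,p(s_P)/D(s_P)>0$. The condition $T(\mu_6)=0$ fixes
\begin{equation}\label{I6}
L(\mu_6)=(\mu_6-s_1)(\mu_6-s_2)\,I(\mu_6)>0 .
\end{equation}
Subtracting $I(s)$ at $\mu_6$, we then get
\begin{gather}\label{TQ}
T(s)=Q(s)+(s-s_1)(s-s_2)(\mu_6-s)\,J(s),\\
J(s)=\sum_{P\ge6}\frac{b_P}{(s_P-\mu_6)(s_P-s)} .\nonumber
\end{gather}
Both $I$ and $J$ are positive and increasing below $\mu_6$.

Write $Q=(\mu_6-s)\,\ell(s)$. The function $\ell$ is linear, positive at $s_1$, and has slope $I(\mu_6)>0$. So $\ell$ and $L$ are both positive from $s_1$ to $\mu_6$. For a positive linear function $h$, the ratio $(s-s_1)/h$ has derivative $h(s_1)/h^2>0$. It follows that above $s_2$
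\begin{equation}
\frac TL=1-\frac{s-s_1}{L}\,(s-s_2)\,I,\qquad
\frac TQ=1+\frac{s-s_1}{\ell}\,(s-s_2)\,J
\end{equation}
are decreasing and increasing respectively. This proves Eq.~(\ref{main}).

With the normalization $T(s_2)=1$ the data give $T(s_1)=1.105$. Eq.~(\ref{I6}) requires $T(s_1)<1.218$, so the $\eta$ rate passes a first test. In GeV units,
\begin{align}
L(s)&=1-0.1695\,(s-s_2),\nonumber\\
Q(s)&=L(s)-0.0533\,(s-s_1)(s-s_2).
\end{align}
Eqs.~(\ref{rate}), (\ref{W}) and (\ref{main}) now yield
\begin{align}
2.52\times10^{-3}&\le B(J/\psi\to\gamma\eta(1440))\le2.92\times10^{-3},\nonumber\\
1.00\times10^{-3}&\le B(J/\psi\to\gamma\eta(1760))\le2.00\times10^{-3},\label{res}\\
0.32\times10^{-3}&\le B(J/\psi\to\gamma X(1835))\le1.00\times10^{-3}.\nonumber
\end{align}
The lower limits are the sum rules (\ref{sr}) with six levels and a quadratic $p$. Like Eq.~(\ref{iota}), they survive a third subtraction. The upper limits do not.

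These bounds cannot be improved with the same inputs. Keep a single heavy state, so that $I(s)=I(\mu_6)(s_6-\mu_6)/(s_6-s)$ with any $s_6>\mu_6$. Define $\chi$ by Eqs.~(\ref{T}) and (\ref{TL}). With our numbers $T$ is positive from $\mu_1$ up to $\mu_6$. Hence $\chi$ is a rational function of the form (\ref{disp}) with all $a_P^2>0$, and it vanishes with negative slope at the six levels. Eq.~(\ref{inv}) then defines $\kappa_i$ and $\chi_0$ that satisfy (i) and (iv). As $s_6$ moves from $\mu_6$ to infinity, $T$ moves continuously from $L$ to $Q$.

We can compare Eq.~(\ref{res}) with experiment. For $\eta(1440)$ the dominant $K\bar K\pi$ mode gives $(2.8\pm0.6)\times10^{-3}$ \cite{pdg}. The larger total $4.8\times10^{-3}$ quoted in Ref.~\cite{hz} would require a $\pi(1300)$ mass near 1250 MeV. For $\eta(1760)$ the $\omega\omega$ mode gives $(1.98\pm0.33)\times10^{-3}$ \cite{bes06}, at the upper edge of our range. For X(1835), isospin converts the $\eta'\pi^+\pi^-$ result into $(4.5\sim5.9)\times10^{-4}$ for $\eta'\pi\pi$. The $K_SK_S\eta$ result \cite{bes15} adds about $1.3\times10^{-4}$ for $K\bar K\eta$. Their sum lies inside our range.

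The two guesses made in Ref.~\cite{hz} can now be replaced by bounds. For central masses the suppression factor $B_3/B_5$, taken there to be three, lies between 2.9 and 7.8 by Eq.~(\ref{main}). The upper limit on $B_5$ implies $B(X(1835)\to\eta'\pi\pi)\gtrsim45\%$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
Input changed & $\eta(1440)$ & $\eta(1760)$ & X(1835) & $B_5/B_3$\\
\hline
none & 2.52--2.92 & 1.00--2.00 & 0.32--1.00 & 0.13--0.34\\
$\sqrt{\mu_3}=1250$ & 4.49--5.62 & 1.56--3.89 & 0.51--2.07 & 0.11--0.37\\
$\sqrt{\mu_3}=1350$ & 1.27--1.34 & 0.65--0.89 & 0.21--0.38 & 0.16--0.28\\
$\sqrt{\mu_4}=1594$ & 2.13--2.53 & 1.69--3.66 & 0.47--1.63 & 0.22--0.64\\
$\sqrt{\mu_4}=1694$ & 2.82--3.18 & 0.47--0.85 & 0.21--0.57 & 0.07--0.18\\
$\sqrt{\mu_5}=1800$ & 2.49--2.90 & 0.85--1.71 & 0.48--1.51 & 0.19--0.52\\
$\sqrt{\mu_5}=1820$ & 2.54--2.93 & 1.15--2.26 & 0.17--0.53 & 0.07--0.18\\
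$\sqrt{\mu_6}=1880$ & 2.43--2.92 & 0.77--2.00 & 0.17--1.00 & 0.07--0.34\\
$\sqrt{\mu_6}=2050$ & 2.66--2.92 & 1.35--2.00 & 0.56--1.00 & 0.21--0.34\\
$\sqrt{s_3}=1410$ & 2.03--2.23 & 0.80--1.41 & 0.26--0.69 & 0.13--0.31\\
$\sqrt{s_3}=1475$ & 2.98--3.67 & 1.30--2.84 & 0.41--1.43 & 0.14--0.39\\
$a_1^2/a_2^2$ up 5\% & 2.34--2.54 & 0.88--1.39 & 0.28--0.63 & 0.12--0.25\\
$a_1^2/a_2^2$ down 5\% & 2.70--3.29 & 1.12--2.60 & 0.37--1.38 & 0.14--0.42\\
\hline
\end{tabular}
\caption{Bounds on $10^3B_P$ and on $B_5/B_3$ from Eq.~(\ref{main}) when one input is changed. Masses are in MeV.}
\label{tab}
\end{table}

Table \ref{tab} shows the dependence on the inputs. The absolute rates are uncertain by a factor of two or more. The poorly known $\pi(1300)$ mass largely cancels in $B_5/B_3$.

The rate of X(1835) is proportional to the small difference $s_5-\mu_5$, so it is useful to have bounds that do not involve $\mu_5$. Take $p(t)=t-s_3$ in Eq.~(\ref{sr}), first with the levels $\mu_1,\dots,\mu_4$ and then with $\mu_6$ added. In both cases every state above $\mu_6$ contributes positively and can be dropped. With $B_P$ in units of $10^{-3}$, we find
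\begin{equation}\label{pair}
\frac{B_4}{2.56}+\frac{B_5}{4.58}\le1\le\frac{B_4}{1.32}+\frac{B_5}{1.36}.
\end{equation}
The total pseudoscalar yield near 1.8 GeV therefore lies between $1.3\times10^{-3}$ and $4.6\times10^{-3}$. This remains true if $\eta(1760)$ and X(1835) turn out to be one state.

\section{Flavor Content and $X(1835)\to\eta\pi\pi$ Decay Mode}

From Eq.~(\ref{inv}), the amplitude of level $i$ in X(1835) is
\begin{equation}\label{psi}
\psi_i=\frac{\kappa_i\,a_5}{s_5-\mu_i}.
\end{equation}
In the SU(3) limit $q$ couples to the singlet, and $\kappa_5=\sqrt2\,\kappa_6$. We allow any SU(3) breaking that keeps the relative sign. Since $\mu_5<s_5<\mu_6$, the nonstrange and strange $3S$ amplitudes have opposite signs. Write them as $x$ and $-y$ with $x,y\ge0$. The singlet fraction of the $3S$ component is then
\begin{equation}\label{sing}
\frac{(\sqrt2\,x-y)^2}{3(x^2+y^2)}\le\frac23 .
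\end{equation}
This is the familiar sign rule of nonet mixing. Eq.~(\ref{psi}) shows that further radial excitations and glueballs cannot change it, even if assumption (iv) fails. For a symmetric coupling, Eq.~(\ref{mu}) gives $y/x=0.14$. With the nominal masses 1800, 1830 and 1835 MeV of the nonet of Ref.~\cite{hz}, the singlet fraction would be only 3\%.

The size of the nonstrange $3S$ component follows from $\kappa_5^{-2}=-\chi'(\mu_5)$ and Eqs.~(\ref{T}) and (\ref{W}):
\begin{equation}\label{Z}
\psi_5^2=\frac{T(s_5)}{T(\mu_5)}\prod_{j=1}^4\frac{(s_5-\mu_j)(\mu_5-s_j)}{(\mu_5-\mu_j)(s_5-s_j)} .
\end{equation}
For central masses the product is 0.807, and Eq.~(\ref{main}) gives $0.68\le\psi_5^2\le0.79$. X(1835) would then be mostly the isoscalar partner of $\pi(1800)$. This number is fragile. It tends to zero if $\mu_5$ is lowered to $s_4$, where X(1835) takes over the role of $\eta'(2S)$.

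Next we consider the decay mechanism of Ref.~\cite{hz}, in which the pion pair is emitted as a flavor singlet. The amplitude is proportional to the flavor overlap of the initial and final isoscalars. For the $3S$ component,
\begin{equation}
A(\eta\pi\pi):A(\eta'\pi\pi)=(x\cos\varphi+y\sin\varphi):(x\sin\varphi-y\cos\varphi),
\end{equation}
where $\varphi=39.3^\circ$ is the $\eta$--$\eta'$ mixing angle in the quark basis \cite{fks}. If the second entry is positive, the ratio is at least $\cot\varphi$. If it is negative, the modulus of the ratio is at least $\tan\varphi$.

At squared $\pi\pi$ mass $t$, the phase space for a final meson $P$ is proportional to $\sqrt{\Delta_P}$, with
\begin{equation}
\Delta_P=t^2-2t(s_5+s_P)+(s_5-s_P)^2 .
\end{equation}
The difference $\Delta_1-\Delta_2$ is positive and grows with $t$, while $\Delta_2$ falls. So $\sqrt{\Delta_1/\Delta_2}$ is smallest at the $\pi\pi$ threshold, where it is 1.29. For any $\pi\pi$ line shape common to the two modes, the $3S$ component alone thus gives
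\begin{equation}\label{etapipi}
\frac{\Gamma(X\to\eta\pi\pi)}{\Gamma(X\to\eta'\pi\pi)}\ge1.29\tan^2\varphi=0.86 .
\end{equation}

Within this mechanism, the absence of $\eta\pi\pi$ would count against a decay through the $3S$ component. A singlet-like pattern has to come from the other radial pairs, whose two members enter Eq.~(\ref{psi}) with equal signs. The nearest of them is the $2S$ pair. A recent fit to the $K_SK_S\eta$ data finds little need for an octet source \cite{chen}, which suggests that this admixture is important in the decays.

\section{Discussion}

We have shown that anomaly mixing turns the isovector and strange pseudoscalar masses into zeros of the topological charge correlator. The resulting sum rules bound the radiative $J/\psi$ rates of the excited isoscalars from both sides, and the bounds are optimal for an unknown heavier spectrum. They account for the strong production of $\eta(1440)$ and X(1835). They also make X(1835) the fifth isoscalar, with $\eta'(3S)$ above it.

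These results follow from assumptions (i)--(iv) and are not theorems of QCD. Other OZI-violating forces shift the levels by tens of MeV in ordinary nonets, and Table \ref{tab} shows that such shifts matter. We have neglected the $p\bar p$ threshold and the widths, which exceed the mass differences near 1.8 GeV. For this reason Eq.~(\ref{pair}) is more reliable than the separate rates or Eq.~(\ref{Z}). Eq.~(\ref{rate}) has been tested mainly for $\eta$ and $\eta'$, and we have not estimated its corrections at higher masses. Assumption (iv) would fail if $\eta(1295)$ or a second state near 1.44 GeV were established, or if the glueball were as light as in Ref.~\cite{light}. The sum rules (\ref{sr}) and Eq.~(\ref{sing}) would still hold in those cases.

One more test follows from Eq.~(\ref{inv}). For a final state that does not couple to the $s\bar s$ levels, the production amplitude is $\chi(s)$ times a function regular at $\mu_4$ and $\mu_6$. It vanishes at both points, and finite widths should turn these zeros into dips.

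It would be valuable for BESIII to (1) measure the total $0^{-+}$ yield between 1.64 and 1.94 GeV and compare it with Eq.~(\ref{pair}); (2) look for dips near these two masses in the $0^{-+}$ waves of $\omega\omega$ and $\gamma\rho$; (3) measure $X(1835)\to\eta\pi\pi$; (4) search for $\eta'(3S)$ above about 1.94 GeV.

\end{document}
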